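\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\eps{\varepsilon}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\P{{\mathcal P}}
\def\Z{{\mathcal Z}}
\def\ee{\mathfrak{e}_k}
\def\rr{\mathfrak{r}_k}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Residual subschemes and coisotropic subvarieties]{Residual subschemes and algebraically coisotropic subvarieties of Hilbert schemes and generalised Kummer manifolds}
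\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen, Lelli-Chiesa and Mongardi showed that Hilbert schemes of $K3$ surfaces and generalised Kummer manifolds contain subvarieties birational to projective bundles over holomorphic symplectic manifolds, with lines of prescribed class. A short proof is given. It rests on one exact triangle and on symplectic linear algebra, and uses no Brill-Noether theory of curves. One numerical hypothesis is removed in the abelian case, and the general fibres of the bundle are shown to be embedded.
\end{abstract}

\maketitle

\section{Introduction}

A subvariety of codimension $r$ in an \emph{irreducible holomorphic symplectic (IHS) manifold} can be ruled by projective spaces of dimension at most $r$. Those that reach this bound are \emph{algebraically coisotropic}. They occur as exceptional loci of contractions and in Voisin's conjectures on zero-cycles \cite{Vo}. This paper is about the examples found by Knutsen, Lelli-Chiesa and Mongardi \cite{KLM}.

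We keep their notation. Let $S$ be a complex $K3$ surface ($\eps=0$) or abelian surface ($\eps=1$), with a primitive polarization $L$ of square $2p-2$. For $k\ge2$, let $S^{[k]}_\eps$ be the associated Hilbert scheme, respectively generalised Kummer manifold, of dimension $2k$. Let $\rr$ be the class of a general curve contracted by the Hilbert-Chow morphism, and put
\[
R_{p,\delta,k}:=L-(p-\delta+k-1+\eps)\rr\in H_2(S^{[k]}_\eps,\ZZ).
\]

\begin{thm}\label{main} (cf. Theorem \ref{thm:bundle} and Proposition \ref{prop:component})
Assume that $\NS(S)=\ZZ L$, and let $k\geq2$ and $\delta\geq0$ satisfy
\begin{equation}\label{eq:range}
2\delta+2\le\chi:=p-\delta-k+3-5\eps\le\delta+k+1.
\end{equation}
Set $r:=\chi-2\delta-1$. Then $S^{[k]}_\eps$ contains a subvariety $T$ birational to a $\PP^r$-bundle over a projective holomorphic symplectic manifold $W$ of dimension $2(k-r)=2(k+1+2\delta-\chi)$. The lines in the fibres have class $R_{p,\delta,k}$, and $T$ is an irreducible component of the locus covered by rational curves of this class.
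\end{thm}

This is \cite[Thms. 1.2 and 7.1]{KLM}, where $\chi\geq4\eps$ is also assumed; see Remark \ref{rem:locus} on the wording of the last assertion. As in \cite{KLM}, the bundle is a projective bundle over a dense open subset of $W$. Local triviality is meant in the \'etale topology.

The subvariety is the one defined in \cite{KLM}. A section of a stable rank two bundle $E$ that vanishes on a set $\tau$ of $\delta$ points has a residual zero scheme $Z$, and $T$ is swept out by these $Z$. For $\eps=\delta=0$ this is also in \cite[\S4.1]{Vo}. The work lies in showing that the space of such sections has the expected dimension and that a general $Z$ determines $(E,\tau)$.

In \cite{KLM} the first point is deduced from the existence and dimension of families of nodal curves whose normalizations carry pencils, established by degeneration in \cite{CK,KLM2}. The deduction needs Lazarsfeld-Mukai bundles and Gaussian maps on nodal curves. The second point needs an extension of the construction to non-locally free sheaves, three partial injectivity statements, a finiteness criterion, and a theorem of Amerik and Verbitsky \cite{AV} on rational quotients.

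We replace all of this by the exact triangle
\[
I_\tau^\vee\longrightarrow E\longrightarrow\det E\otimes I_Z ,
\]
where $I_\tau^\vee$ is the derived dual. Taking $c_2$ shows that the symplectic form in the variable $Z$ is the pullback of a symplectic form in the variables $(E,\tau)$. Linear algebra then bounds the number of sections. It also identifies the projective spaces with the leaves of a foliation, so only one of them passes through a general $Z$. A direct image of the same triangle recovers $E$ from the leaf. The one substantial result we quote is the standard existence and smoothness theorem for moduli of stable sheaves on $S$, which says nothing about either of the two points above.

The tools have well-known origins. The triangle is the mapping cone of linkage theory \cite{PS}. The relation between $c_2$ and Mukai's form goes back to Tyurin \cite{Ty}, and a general form of its compatibility with triangles is in \cite{BD}. Bounding dimensions by the rank of a $2$-form is Mumford's idea \cite{Mum}; uniqueness of leaves is used in the proof of \cite[Thm. 1.3]{Vo}. Similar triangles describe exceptional loci in Bridgeland wall-crossing \cite{AB,BM2}. There the Harder-Narasimhan filtration provides uniqueness, but this requires a wall, whereas \eqref{eq:range} allows classes $R_{p,\delta,k}$ of positive square.

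Section \ref{sec:gen} recalls the facts we need on moduli of sheaves. Section \ref{sec:res} studies the triangle, and Theorem \ref{main} is proved in Section \ref{sec:main}. Section \ref{sec:more}, which plays no part in that proof, recovers the criterion for wall divisors and the second existence theorem of \cite{KLM}.

\section{Generalities on moduli of sheaves on symplectic surfaces}\label{sec:gen}

Until the end of Section \ref{sec:main} we assume the hypotheses of Theorem \ref{main}. Set $n:=k+\eps$, so that $S^{[k]}_\eps$ is either $S^{[n]}$ or the zero fibre of the summation map $S^{[n]}\to S$.

Let $\Z\subset S\times S^{[n]}$ be the universal subscheme. It defines a map $H^2(S,\ZZ)\to H^2(S^{[n]},\ZZ)$ and the class $\ee:=-c_1(\mathrm{pr}_{2*}\O_\Z)$, which is half the exceptional divisor. By restriction, $H^2(S^{[k]}_\eps,\ZZ)=H^2(S,\ZZ)\oplus\ZZ\ee$, cf. \cite{Be,Yo}. A curve has class $L-m\rr$ exactly when its degree is $L\cdot\alpha$ on every $\alpha\in H^2(S,\ZZ)$ and $m$ on $\ee$.

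Consider the Mukai vector $v:=(2,L,\chi-2+2\eps)$ of rank two sheaves with first Chern class $L$ and Euler characteristic $\chi$. By Riemann-Roch and \eqref{eq:range},
\[
c_2=n+\delta,\qquad v^2=2(n+\delta-\chi)\geq2\eps-2.
\]
Since $L$ generates $\NS(S)$, semistable sheaves with this vector are slope stable. Their moduli space is therefore smooth and projective of dimension $v^2+2$, with tangent spaces $\Ext^1(E,E)$ \cite{Mu2}. It is nonempty because $v^2\geq2\eps-2$; see \cite[Thms. 0.1 and 8.1]{Yo}, and \cite{Mu1,Mu3,Ku} for $v^2\le0$. Universal sheaves exist \'etale locally. Let $\M$ be any connected component and set
\[
X:=\M\times S^{[\delta]},\qquad\text{so that}\quad\dim X=2(n-r).
\]

A general $E\in\M$ is locally free, by the usual count. Indeed, if $E^{\vee\vee}/E$ has length $j>0$, then the stable bundle $E^{\vee\vee}$ depends on $\dim\M-4j$ parameters and the quotient on $3j$ \cite[Thm. 6.A.1]{HL}. Hence
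\[
X^\circ:=\{(E,\tau)\in X\mid E\text{ is locally free and }\tau\text{ is reduced}\}
\]
is open and dense. Let $(E,\tau)\in X^\circ$. Stability gives $\Hom(E,E)=\CC$ and $H^2(E)=0$, so
\begin{equation}\label{eq:h0}
h^0(E\otimes I_\tau)=r+1+h^1(E\otimes I_\tau).
\end{equation}
Moreover, a nonzero section of $E$ has finitely many zeros, since a divisor of zeros would be a positive multiple of $L$ and would destabilize $E$.

We now recall how $c_2$ produces $2$-forms, cf. \cite[Ch. 10]{HL} and \cite{KM}. Let $B$ be a smooth affine variety and $\F$ a $B$-flat sheaf on $S\times B$. The class $c_2(\F)\in H^2(S\times B,\Omega^2)$ has a K\"unneth component
\[
\gamma(\F)\in H^2(\O_S)\otimes H^0(\Omega^2_B)\simeq H^0(\Omega_B^2).
\]
In terms of the Atiyah class $A$ one has $2c_2=(\tr A)^2-\tr(A^2)$, and the component of $A$ along $B$ is the Kodaira-Spencer map. Thus, up to a universal nonzero constant, the value of $\gamma(\F)$ on tangent vectors with Kodaira-Spencer classes $u,u'\in\Ext^1(\F_b,\F_b)$ is
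\begin{equation}\label{eq:form}
\tr(u\circ u')-\tr u\cup\tr u'.
\end{equation}
For the universal ideal sheaf on $S\times S^{[m]}$ the second term vanishes, as the determinant is constant, and we get the usual symplectic form $\sigma_m$ on $S^{[m]}$. The local universal sheaves on $S\times\M$ give a global form $\omega_\M$, since \eqref{eq:form} is intrinsic.

\begin{lemma}\label{lem:symp}
The form $\omega:=\omega_\M-\sigma_\delta$ on $X$ is symplectic.
\end{lemma}

\begin{proof}
The splitting $\Ext^1(E,E)=\ker(\tr)\oplus H^1(\O_S)\cdot\mathrm{id}$ is orthogonal for \eqref{eq:form}. On the first summand the pairing is perfect by Serre duality. On the second it is $(a,b)\mapsto2a\cup b-4a\cup b$, which is perfect too.
\end{proof}

\section{Residual subschemes associated with sections of rank two bundles}\label{sec:res}

We view a section of $E\otimes I_\tau$ as a morphism $I_\tau^\vee\to E$ in the derived category, where $I_\tau^\vee:=R\mathcal{H}om(I_\tau,\O)$.

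\begin{lemma}\label{lem:triangle}
Let $(\E,\tau)$ be a family of points of $X^\circ$ over a smooth variety $B$, and let $s\in H^0(S\times B,\E\otimes I_\tau)$ be nonzero on every fibre. Then there is a $B$-flat family $Z$ of subschemes of length $n$, on which $s$ vanishes, and an exact triangle
\begin{equation}\label{eq:triangle}
I_\tau^\vee\xrightarrow{\ s\ }\E\xrightarrow{\ s\wedge\ }\det\E\otimes I_Z .
\end{equation}
The cokernel of the second map has support $\tau$, and
\begin{equation}\label{eq:c2}
c_2(I_Z)=c_2(\E)-c_2(I_\tau).
\end{equation}
\end{lemma}

\begin{proof}
Away from $\tau$, take for $Z$ the zero scheme of $s$; then \eqref{eq:triangle} is the Koszul sequence. Near a point of $\tau$, write $I_\tau=(x,y)$ and $s=xs_1+ys_2$. There $I_\tau^\vee$ is the complex $(-y,x):\O^2\to\O$ in degrees $0$ and $1$, and the cone of $s$ is the complex
\[
\begin{pmatrix}s_1&s_2\\-y&x\end{pmatrix}:\O^2\longrightarrow\E\oplus\O
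\]
in degrees $-1$ and $0$. The maximal minors of this $3\times2$ matrix are $s_1\wedge s_2$ and the two components of $s$. They define a subscheme $Z$ with finite fibres over $B$. By the Hilbert-Burch theorem the complex resolves the ideal of $Z$, both on $S\times B$ and on each fibre. Hence $Z$ is flat over $B$ and the cone is a torsion free sheaf of rank one. Its double dual agrees with $\det\E$ outside codimension two, hence everywhere. This proves \eqref{eq:triangle}.

The cokernel of $s\wedge$ is $\H^1(I_\tau^\vee)$, which is locally $\O_\tau$. Formula \eqref{eq:c2} is Whitney's formula: one has $c_1(I_\tau)=0$, and $c_2$ of a rank one class is unchanged by dualizing or by twisting with a line bundle. On a fibre, \eqref{eq:c2} says that $Z$ has length $n$.
\end{proof}

The scheme $Z$ is the one linked to $\tau$ by the zero scheme of $s$ \cite{PS}, so it coincides with the scheme used in \cite[\S7]{KLM}.

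For $x=(E,\tau)\in X^\circ$, let $P_x$ be the projective space of lines in $H^0(E\otimes I_\tau)$. It has dimension at least $r\geq1$ by \eqref{eq:h0}. Apply the lemma to the tautological section of $E\boxtimes\O(1)$ and twist by the inverse determinant. We obtain a morphism $g_x:P_x\to S^{[n]}$ and an exact triangle on $S\times P_x$,
\begin{equation}\label{eq:universal}
(\det E\otimes I_\tau)^\vee\boxtimes\O(-2)\longrightarrow E^\vee\boxtimes\O(-1)\longrightarrow I_{\Z_x},
\end{equation}
where $\Z_x$ is the pullback of the universal subscheme.

\begin{lemma}\label{lem:class}
On a line in $P_x$, the class $g_x^*\alpha$ has degree $L\cdot\alpha$ for $\alpha\in H^2(S,\ZZ)$, and $g_x^*\ee$ has degree $p-\delta+k-1+\eps$. In particular, $g_x$ is finite.
\end{lemma}

\begin{proof}
Let $h$ be the class of a point on the line. By \eqref{eq:universal}, the coefficient of $h$ in $\ch(\O_{\Z_x})$ is the Chern character of $\xi:=[E^\vee]-2[(\det E\otimes I_\tau)^\vee]$. The first degree is $c_1(\xi)\cdot\alpha=L\cdot\alpha$. By Grothendieck-Riemann-Roch, the second is
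\[
-\chi(\xi)=2(p+1-2\eps-\delta)-\chi=p-\delta+k-1+\eps.
\]
Taking $\alpha=L$ shows that $g_x$ contracts no curve.
\end{proof}

\begin{lemma}\label{lem:recover}
Let $U:=\{(E,\tau)\in X^\circ\mid H^1(E\otimes I_\tau)=0\}$. For $x\in U$, the map $g_x$ is an embedding. Distinct points of $U$ give distinct subvarieties $g_x(P_x)$.
\end{lemma}

\begin{proof}
Let $Z=g_x([s])$ and apply $\Hom(E,-)$ to \eqref{eq:triangle}. By Serre duality $\Ext^1(E,I_\tau^\vee)=H^1(E\otimes I_\tau)^*=0$. So $\Hom(E,E)=\CC$ surjects onto $\Hom(E,\det E\otimes I_Z)$, that is,
\begin{equation}\label{eq:unique}
H^0(E\otimes I_Z)=\CC s.
\end{equation}
Thus $g_x$ is injective. If a first order deformation $s+ts'$, with $t^2=0$, has constant residual scheme $Z$, then $s'$ vanishes on $Z$, so $s'\in\CC s$. Thus $g_x$ is an embedding.

Now twist \eqref{eq:universal} by $\O(1)$ and push forward to $S$. Since $\O_{P_x}(-1)$ has no cohomology,
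\[
E^\vee\simeq\mathrm{pr}_{S*}\big(I_{\Z_x}(1)\big).
\]
The right hand side depends only on the subvariety $g_x(P_x)\simeq\PP^r$, which therefore determines $E$. Any point $Z$ of it then determines $[s]$ by \eqref{eq:unique}, and $\tau$ is the support of the cokernel of $s\wedge:E\to\det E\otimes I_Z$.
\end{proof}

\section{Algebraically coisotropic subvarieties}\label{sec:main}

By an immersion we mean a morphism whose differential is everywhere injective.

\begin{thm}\label{thm:bundle}
The set $U$ is open and dense in $X$. The spaces $P_x$ form a $\PP^r$-bundle $\pi:\P\to U$, and the maps $g_x$ form a generically injective immersion $g:\P\to S^{[n]}$.

Moreover, there is a connected closed symplectic submanifold $W\subseteq X$ of dimension $2(k-r)$, meeting $U$, such that $g$ maps $\P_W:=\pi^{-1}(W\cap U)$ birationally onto a subvariety $T\subset S^{[k]}_\eps$. The fibres are embedded, and their lines have class $R_{p,\delta,k}$.
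\end{thm}

\begin{proof}
Let $U'\subset X^\circ$ be the dense open set where $\dim P_x$ takes its minimal value $r'\geq r$. By cohomology and base change, applied to local universal sheaves, the $P_x$ form a $\PP^{r'}$-bundle $\pi:\P\to U'$. Lemma \ref{lem:triangle} applies \'etale locally on $\P$ and gives a morphism $g:\P\to S^{[n]}$. Taking K\"unneth components in \eqref{eq:c2}, we find
\begin{equation}\label{eq:key}
g^*\sigma_n=\pi^*\omega .
\end{equation}
By Lemma \ref{lem:symp}, the kernel of this form is the tangent space to the fibres of $\pi$. A vector killed by $dg$ lies in this kernel, so $\ker dg=\ker dg_x$ at every point of $P_x$.

\medskip
\noindent\emph{STEP I: One has $U=U'$, and $g$ is an immersion.}

As $g_x$ is finite, $dg_x$ is injective at a general point of $P_x$, and hence so is $dg$. At such a point the image of $dg$ has codimension $2n-\dim X-r'=2r-r'$. Its $\sigma_n$-orthogonal therefore has dimension $2r-r'$. By \eqref{eq:key}, this orthogonal contains the $r'$-dimensional image of $dg_x$. Hence $r'\le r$, so $r'=r$, and $U'=U$ by \eqref{eq:h0}. Now every $g_x$ with $x\in U$ is an embedding by Lemma \ref{lem:recover}, so $g$ is an immersion.

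\medskip
\noindent\emph{STEP II: The map $g$ is injective over the smooth locus of $T':=\overline{g(\P)}$.}

Suppose that $y_1\in P_{x_1}$ and $y_2\in P_{x_2}$ map to the same smooth point of $T'$. By Step I, $g:\P\to T'$ is a local analytic isomorphism at both points. The resulting isomorphism of germs $(\P,y_1)\simeq(\P,y_2)$ commutes with $g$. It thus preserves the form \eqref{eq:key} and its kernel, and so maps the germ of $P_{x_1}$ to that of $P_{x_2}$. The irreducible varieties $g(P_{x_1})$ and $g(P_{x_2})$ then share a nonempty open set and coincide. Lemma \ref{lem:recover} gives $x_1=x_2$ and $y_1=y_2$.

\medskip
If $\eps=0$, take $W=X$; the class of the lines is given by Lemma \ref{lem:class}.

\medskip
\noindent\emph{STEP III: Restriction to the generalised Kummer manifold.}

Let $\eps=1$. The surface $S$ acts by translation on $X$, $\P$ and $S^{[n]}$, and $\pi$ and $g$ are equivariant. The composition of $g$ with the summation map is constant on each $P_x$, so it descends to $U$. Since $X$ is smooth and $S$ is abelian, it extends to a morphism $a:X\to S$, which satisfies $a(t\cdot x)=a(x)+nt$. So $a$ is a surjective submersion. Let $W$ be a connected component of $a^{-1}(0)$. It is smooth of dimension $2(k-r)$, and
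\begin{equation}\label{eq:split}
T_X|_W=T_W\oplus\mathfrak s,
\end{equation}
where $\mathfrak s$ is spanned by the vector fields of the action.

By \eqref{eq:split}, $S\cdot W$ is open in $X$, so $W$ meets every invariant dense open set, in particular $\pi(g^{-1}(T'_{\rm smooth}))$. By Step II, $g:\P_W\to S^{[k]}_1$ is birational onto its image.

If $\theta$ is a vector field of the action, the holomorphic $1$-form $\iota_\theta\sigma_n$ restricts to zero on the simply connected projective manifold $S^{[k]}_1$. By \eqref{eq:key}, $\iota_\theta\omega$ restricts to zero on $W$. Hence \eqref{eq:split} is $\omega$-orthogonal, and $\omega|_W$ is symplectic. Lemma \ref{lem:class} again gives the class of the lines.
\end{proof}

It remains to see that $T$ is maximal. We use a standard form of Mumford's argument, cf. \cite[Thm. 4.4]{AV} and \cite[Thm. 1.3]{Vo}, and include the proof.

\begin{lemma}\label{lem:mumford}
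Let $(Y,\sigma)$ be a projective symplectic manifold of dimension $2k$, and let $T\subset Y$ be a subvariety of codimension $r$ birational to a $\PP^r$-bundle. Then $T$ is algebraically coisotropic, that is, $\sigma|_T$ is pulled back from the base. Every irreducible rational curve in $Y$ through a very general point of $T$ lies in the closure of the fibre through that point.
\end{lemma}

\begin{proof}
On a subspace of codimension $c$, the form $\sigma$ has rank at least $2k-2c$. Holomorphic forms on a projective bundle come from the base. So $\sigma|_T$ has generic rank $2k-2r$, and its kernel is the tangent space to the fibres.

The maps $\PP^1\to Y$ sending $0$ into $T$ form countably many families $f:\PP^1\times B\to Y$ with $B$ smooth and irreducible. We may discard those for which $f_0:=f(0,\cdot):B\to T$ is not dominant. For the others, $f^*\sigma$ comes from $B$, so it is the pullback of $f_0^*\sigma$ and has generic rank $2k-2r$. The closure of the image of $f$ therefore has codimension at least $r$. It contains $T$, so it equals $T$. Finally, the $\PP^1$-direction lies in the kernel of $f^*\sigma$, so the curves are tangent to the fibres.
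\end{proof}

Following \cite{Vo}, let $\mathbb S_r(Y)$ be the set of points of $Y$ whose rational equivalence orbit has dimension at least $r$. For $Y$ an IHS manifold, every subvariety contained in $\mathbb S_r(Y)$ has codimension at least $r$ \cite[Thm. 1.3]{Vo}. A subvariety $T$ as in the lemma is covered by rational $r$-folds and their limits, so it is a component of $\mathbb S_r(Y)$.

\begin{prop}\label{prop:component}
The lines in the fibres of $\P_W$ are dense in a component, of dimension $2k-2$, of the space of genus zero stable maps to $Y:=S^{[k]}_\eps$ of class $R:=R_{p,\delta,k}$. The subvariety $T$ is an irreducible component of the locus covered by all such stable maps.
\end{prop}

\begin{proof}
Let $\ell\subset P_x$ be such a line. By \eqref{eq:key}, the normal bundle of the immersion $\P_W\to Y$ restricts to $\Omega_{P_x}$ on $P_x$. So $N_{\ell/Y}$ has a filtration with quotients $\O(1)^{r-1}$, $\O^{2k-2r}$ and $\Omega_{P_x}|_\ell$, and $h^0(N_{\ell/Y})\le2k-2$. Our lines already form a family of dimension $2(r-1)+\dim W=2k-2$. The space of stable maps is therefore smooth at $\ell$, and the closure $\H$ of our family is its only component through $\ell$. It covers exactly $T$.

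Suppose that the locus covered by a component $\H'$ contains $T$, and take a member of $\H'$ through a very general point of $T$. By Lemma \ref{lem:mumford}, one of its non-contracted components lies in some $g(P_x)$, so its class is a positive multiple of $R$. Comparing degrees, the member is a line in $g(P_x)$. Hence $\H'=\H$.
\end{proof}

Theorem \ref{main} is now proved.

\begin{remark}\label{rem:locus}
The locus in Proposition \ref{prop:component} is the one described in \cite[\S6]{KLM}. In \cite[Thm. 7.1]{KLM} it is denoted by $\mathrm{Locus}(\mathbb R^+R)$, but one cannot allow arbitrary curves with class in this ray. For instance, $(\eps,p,\delta,k)=(0,37,4,26)$ satisfies \eqref{eq:range}, and $R$ is dual to $D=L-\frac{58}{50}\ee$. The nef cone is spanned by $L$ and $L-\frac{72}{62}\ee$ \cite[Prop. 10.3]{BM1}, so $D$ is ample. By Fujiki's relation $D^{2k-1}\in\mathbb R^+R$, and complete intersection curves in this ray cover all of $S^{[26]}$.
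\end{remark}

\section{Wall divisors and further examples}\label{sec:more}

Theorem \ref{main} also yields \cite[Thm. 1.1]{KLM}, with monodromy in place of nodal curves. Let $q$ be the Beauville-Bogomolov form and $N:=k-1+2\eps$, so that $q(\rr)=-1/2N$. We use three known facts.
\begin{itemize}
\item[(a)] Wall divisors have negative square, include the divisors dual to extremal rays of negative square, and are preserved by parallel transport as long as they are of type $(1,1)$ \cite[Def. 1.2, Thm. 1.3, Lemma 1.4]{Mo}.
\item[(b)] A smooth rational curve that moves in a family of dimension exactly $2k-2$ deforms over the Hodge locus of its class; see \cite{Ran} and \cite[Prop. 3.1]{CMP}.
\item[(c)] Two primitive classes in $H_2(S^{[k]}_\eps,\ZZ)$ and $H_2(S'^{[k]}_\eps,\ZZ)$ are related by parallel transport if they have the same square and their coefficients of $\rr$ agree modulo $2N$. This is Eichler's criterion \cite[Prop. 3.3]{GHS} combined with the description of the monodromy groups in \cite[\S9]{Ma1} and \cite{Ma2}.
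\end{itemize}
The use of (a) and (b) below follows \cite[Thm. 5.1]{KLM}, and reductions by (c) appear in \cite{CMP}.

\begin{cor}
Let $(S,L)$ be primitively polarized of genus $p$, and let $0\le\delta\le p-2\eps$. Put $\alpha:=\lfloor(p-\delta-\eps)/2N\rfloor$ and assume
\[
\delta':=\delta-\alpha\big(p-\delta-\eps-N(\alpha+1)\big)\geq0.
\]
Then $R:=R_{p,\delta,k}$ is dual to a wall divisor if and only if $q(R)<0$.
\end{cor}

\begin{proof}
Only the case $q(R)<0$ needs an argument. With $b:=p-\delta-\eps-N$ we have
\[
R=L-(b+2N)\rr,\qquad q(R)=2(\delta-1+\eps)-b^2/2N.
\]
Put $b':=|b-2N\alpha|\le N$ and $c:=2(\delta'-1+\eps)\geq-2$. Then $q(R)=c-b'^2/2N$, so $c<b'/2$. If $(b',c)=(1,0)$, then $R$ is a parallel transport of $\pm\rr$ by (c), and we conclude by (a).

Otherwise $b'-c\geq2$. Put $p':=b'+\delta'+\eps+N$. The triple $(p',\delta',k)$ has $\chi'=b'+2-2\eps\le k+1$ and $\chi'-2\delta'=b'-c$, so it satisfies \eqref{eq:range}. If $p'=1$, then $(\eps,k,b',\delta')=(0,2,0,0)$, and we use $(p',\delta')=(4,1)$ instead; this satisfies \eqref{eq:range} and has the same invariants in (c). Thus $R$ is a parallel transport of $\pm R_{p',\delta',k}$, on a surface to which Theorem \ref{main} applies. By Proposition \ref{prop:component} and (b), $R_{p',\delta',k}$ stays effective on a very general deformation that keeps it algebraic. There it spans all curve classes, so it is extremal, and (a) applies.
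\end{proof}

For completeness we also record the second existence theorem, \cite[Thm. 1.4]{KLM}. Its original proof is short, and we follow its construction. Only the class of the lines and the rational quotient are obtained differently.

\begin{prop}
Let $(S,L)$ be general of genus $p\geq2$, let $1\le r\le k-\eps$, and let $r+\eps\le k'\le\min\{k,p+r-\eps\}$. Then $\mathbb S_r(S^{[k]}_\eps)$ has an algebraically coisotropic component of dimension $2k-r$, birational to a $\PP^r$-bundle whose general lines have class $L-(2(k'+\eps)-r-1)\rr$. The maximal rational quotient of its desingularization has dimension $2(k-r)$.
\end{prop}

\begin{proof}
Put $d:=k'+\eps$ and $h:=d-r$, so that $2\eps\le h\le p$. The integral nodal curves of class $L$ and geometric genus $h$ form a nonempty smooth variety of dimension $h$; see \cite{Ch} and \cite[Thm. 1.1]{KLM2}. Fix a component $V$. Consider triples $(C,D,Z')$ with $C\in V$, $D\in\Sym^d\widetilde C$ and $Z'\in S^{[k-k']}$, where $\widetilde C$ is the normalization. They form generically a $\PP^r$-bundle with fibres $|D|$, over a base of dimension $2h+2(k-k')=2(n-r)$.

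Send a general triple to $Z:=D+Z'\in S^{[n]}$. Each successive point of $Z$ imposes one condition on $V$ until finitely many curves remain. So any $h$ points of $Z$ lie on finitely many members of $V$, and a further point of $Z$ avoids all of these except possibly $C$. Hence $C$ is the only member containing $h+1$ points of $Z$, and $D=Z\cap C$. The map is thus birational onto its image. For $\eps=1$ we restrict to a component of the zero fibre of the summation map, using translations as in Step III.

Since $D$ is general of degree greater than $h$, a general pencil in $|D|$ has no base points and separates the two branches at each node. It defines a map $\phi:\widetilde C\to\PP^1$ and embeds $\widetilde C$ in $S\times\PP^1$. The corresponding line sweeps out $C$, and its degree on $\ee$ is $-\deg\phi_*\O_{\widetilde C}=h+d-1=2d-r-1$. The other claims follow from Lemma \ref{lem:mumford} and the paragraph after it.
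\end{proof}

\begin{example}
Let $\NS(S)=\ZZ L$, $\delta=0$ and $p=2k-2+5\eps$. Then $r=k$ and $W$ is a point, so Theorem \ref{thm:bundle} gives an embedded Lagrangian $\PP^k\subset S^{[k]}_\eps$. Its lines have square $-(k+3-2\eps)/2$. These are the spaces of \cite[Prop. 7.6]{KLM}, where the embedding property is proved by a separate computation.
\end{example}

\end{document}
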